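\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Realizability of large sets of subspace designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

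\begin{abstract}
We prove that for fixed $t$ and $N\geq 2$, all but finitely many admissible parameter sets $\LS_q[N](t,k,v)$ of large sets of subspace designs are realizable. Here $q$, $k$ and $v$ all vary. More generally, under a mild condition on $v-2t$, the Graßmannian can be split into designs with any admissible indices, provided that the size of each design exceeds the number of $t$-subspaces by a polylogarithmic factor.

As a corollary, the $q$-analog of the halving conjecture holds for all $q$, $k$ and $v$ whenever $t$ lies outside a set of density zero. For $t=2$, it holds whenever $v\geq 80$ or $q\geq 10^{31}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Subspace designs go back to Cameron \cite{Cameron} and Delsarte \cite{Delsarte}, and Thomas \cite{Thomas} gave the first nontrivial examples with $t=2$. A large set $\LS_q[N](t,k,v)$ splits the $k$-subspaces of $\GF(q)^v$ into $N$ designs of strength $t$ and equal size. Its parameters are subject to simple divisibility conditions, and the basic question is when these conditions suffice.

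The first large sets with $t=2$ were found by computer \cite{Braun,BKOW}. Braun, Kiermaier, Kohnert and Laue \cite{BKKL} developed a recursion method and obtained halvings $\LS_q[2](2,k,v)$ for $q\in\{3,5\}$, $v\equiv 2$ and $k\equiv 3\pmod 4$, $3\leq k\leq v-3$. With the same method, Kiermaier, Laue and Wassermann \cite{KLW} obtained a series $\LS_2[3](2,k,v)$. In \cite{BKKL} it is asked whether an $\LS_q[2](2,3,6)$ can be constructed for every odd $q$. It is also asked what can be said about the $q$-analog of Hartman's \emph{halving conjecture} \cite{Hartman}, by which the divisibility conditions always suffice for $N=2$. For ordinary block designs with $t=2$, that conjecture is a theorem of Ajoodani-Namini \cite{Ajoodani}.

A second line of work is probabilistic. Using the theorem of Kuperberg, Lovett and Peled \cite{KLP}, Fazeli, Lovett and Vardy \cite{FLV} showed that nontrivial subspace designs exist for all $t$. Lovett, Rao and Vardy \cite{LRV} extended the theorem of \cite{KLP} to large sets, and large sets of subspace designs for all $t$ were obtained by Bao and Ji \cite{BaoJi}. The theorems of \cite{KLP,LRV} need the number of available blocks to exceed the sixth power of the number of equations. So they apply only if $k$ is several times larger than $t$. Keevash, Sah and Sawhney \cite{KSS} proved that the divisibility conditions suffice for a single design if $q$, $t$, $k$ and $\lambda$ are fixed and $v$ is large.

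\subsection{Overview}
Let $t<k\leq v/2$, and write $n=\gauss{v}{k}$ and $m=\gauss{v}{t}$. Our main result, Theorem~\ref{thm:main}, assumes $q^{v-2t-1}\geq 4\ln n$. It says that the Graßmannian can be partitioned into designs with any admissible indices, as long as each design has at least $2\cdot 10^{10}\,m(\ln n)^7$ blocks. It follows that an admissible $\LS_q[N](t,k,v)$ is realizable whenever
\[
q^{v-2t-1}\geq cN^2t^{28},
\]
where $c$ is an absolute constant (Corollary~\ref{cor:finite}). Admissibility forces $v\geq 2t+2$, so for given $t$ and $N$ only finitely many triples $(q,k,v)$ are left. In particular, the result covers $k=t+1$, and for large $q$ it covers the smallest possible dimension $v=2t+2$. For most values of $t$, no halving is left at all (Corollary~\ref{cor:halving}).

We do not prove the halving conjecture in full. For $t=2$ a finite list of cases remains, and the members of the series in \cite{BKKL} with small $v$ are not covered by our result.

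The proof works for any system of linear equations with a transitive symmetry group whose kernel has no small invariant subspace. As in \cite{KLP}, solutions are counted by an integral over a torus. However, we do not approximate this integral by a Gaussian one. We cut the torus into convex cells and compare each cell with the central one. The number of relevant cells is controlled by the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}. This yields exact halvings of many sets of blocks. Arbitrary indices are then reached by the digit-by-digit rounding known from discrepancy theory \cite{LSV}.

\subsection{Outline}
Section~\ref{sect:prelim} collects the facts needed about subspace designs and lattices, and fixes the general setting. In Section~\ref{sect:measure}, we construct a measure on the torus that gives substantial weight to the neighborhood of every point with small coordinates. Section~\ref{sect:robust} introduces robust sets and proves the Basic Lemma~\ref{lem:basic}, by which a robust set can be halved whenever divisibility permits it. The general partition theorem follows in Section~\ref{sect:partition}, and it is applied to subspace designs in Section~\ref{sect:largesets}. Section~\ref{sect:conclusion} lists what remains open.

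\section{Preliminaries}\label{sect:prelim}

\subsection{Subspace designs}
Let $q$ be a prime power, $V$ a $v$-dimensional vector space over $\GF(q)$, and $1\leq t\leq k\leq v$. The Graßmannian $\gauss{V}{k}$ is the set of the $\gauss{v}{k}$ subspaces of dimension $k$.

\begin{defn}
A \emph{$t$-$(v,k,\lambda)_q$ design} is a subset of $\gauss{V}{k}$ in which every $t$-subspace lies in exactly $\lambda$ members. Its parameters are \emph{admissible} if $\lambda\gauss{v-i}{k-i}/\gauss{v-t}{k-t}$ is an integer for $i=0,\ldots,t$.

A \emph{large set} $\LS_q[N](t,k,v)$ is a partition of $\gauss{V}{k}$ into $N$ such designs with a common $\lambda$, and a \emph{halving} is a large set with $N=2$. Its parameters are \emph{admissible} if $N$ divides $\gauss{v-i}{k-i}$ for $i=0,\ldots,t$, and \emph{realizable} if the large set exists.
\end{defn}

Admissibility is necessary for existence. Dualizing the blocks of an $\LS_q[N](t,k,v)$ gives an $\LS_q[N](t,v-k,v)$, see \cite[Cor.~19]{KL}.

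\begin{lem}\label{lem:admissible}
Let $N\geq 2$ and let $\LS_q[N](t,k,v)$ be admissible. Then $N$ divides $\gauss{v-i-j}{k-i}$ for all $i,j\geq 0$ with $i+j\leq t$. Moreover, $t<k<v-t$, and $\LS_q[N](t,v-k,v)$ is admissible.
\end{lem}

\begin{proof}
For $j\leq v-k$, the divisibility follows by induction on $j$ from $\gauss{a-1}{b}=\gauss{a}{b}-q^{a-b}\gauss{a-1}{b-1}$. If $v-k\leq t$, the case $(i,j)=(0,v-k)$ would give $N\mid 1$. So $v-k>t$, and the divisibility holds in the whole range. The case $(t,0)$ gives $k>t$, and the cases $(0,j)$ give the last statement.
\end{proof}

We use two known results.

\begin{thm}[{\cite{RCS}}]\label{thm:rcs}
Let $t<k\leq v/2$ and let $t$-$(v,k,\lambda)_q$ be admissible. Then there are integers $z_K$, $K\in\gauss{V}{k}$, with $\sum_{K\geq T}z_K=\lambda$ for all $T\in\gauss{V}{t}$.
\end{thm}

In \cite{RCS} it is shown that designs with repeated blocks exist for all sufficiently large admissible $\lambda$. The form above follows by subtracting a multiple of the complete design.

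\begin{thm}[{\cite{Delsarte,Dunkl}}]\label{thm:modules}
Let $k\leq v/2$. The real permutation module of $\GL(V)$ on $\gauss{V}{k}$ is an orthogonal sum $H_0\oplus\cdots\oplus H_k$ of pairwise nonisomorphic irreducible modules with $\dim H_i=\gauss{v}{i}-\gauss{v}{i-1}$. The characteristic vectors of the sets $\{K\mid K\geq T\}$, $T\in\gauss{V}{t}$, form a basis of $H_0\oplus\cdots\oplus H_t$.
\end{thm}

\subsection{Lattices}
A \emph{lattice} $M$ is a discrete subgroup of a Euclidean space. Its determinant is its covolume in $\spn M$, with $\det\{0\}=1$. We write $|x|$ for the Euclidean norm. A sublattice $M'$ is \emph{primitive} if $M'=M\cap\spn M'$. In this case, $M/M'$ denotes the orthogonal projection of $M$ to the orthogonal complement of $M'$. It is a lattice of determinant $\det M/\det M'$.

If a subspace $U\leq\R^d$ is spanned by integer vectors, then $U\cap\Z^d$ and $U^\perp\cap\Z^d$ have the same determinant. Furthermore, the orthogonal projection of $\Z^d$ to $U$ is the dual lattice of $U\cap\Z^d$.

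\begin{thm}[Reverse Minkowski theorem \cite{RSD}]\label{thm:rm}
Let $M$ be a lattice of rank $d\geq 1$ all of whose sublattices have determinant at least $1$. Then $\sum_{u\in M}e^{-\pi s^2|u|^2}\leq 3/2$ for $s=10(\ln d+2)$.
\end{thm}

\begin{thm}[Transference theorem \cite{Banaszczyk}]\label{thm:transference}
Let $M$ be a lattice of rank $d$ whose nonzero dual vectors have length at least $\rho$. Then every point of $\spn M$ has distance at most $d/(2\rho)$ from $M$.
\end{thm}

The following notion comes from the theory of stable lattices \cite{Grayson}.

\begin{defn}
For $a>0$, a lattice $M$ is \emph{$a$-fine} if $\det(M/M')\leq a^{\rk(M/M')}$ for every primitive sublattice $M'$.
\end{defn}

\begin{lem}\label{lem:fine}
\begin{enumerate}[(a)]
\item On the sublattices $M$ of a given lattice, $a^{-\rk M}\det M$ attains its minimum, and every minimizer is $a$-fine.
\item Let $M_1$ be $a_1$-fine and $M_2$ be $a_2$-fine, where $a_1a_2<1$. If $\langle x_1,x_2\rangle\in\Z$ for all $x_1\in M_1$ and $x_2\in M_2$, then $M_1\perp M_2$.
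\end{enumerate}
\end{lem}

\begin{proof}
A lattice has only finitely many sublattices of determinant below a given bound, so the minimum exists. Comparing a minimizer with its own sublattices gives (a).

For (b), let $d$ be the rank of the integer pairing between $M_1$ and $M_2$, and put $M_1'=M_1\cap M_2^\perp$ and $M_2'=M_2\cap M_1^\perp$. The lattices $M_1/M_1'$ and $M_2/M_2'$ have rank $d$, and the inner products of their bases form a nonsingular integer matrix. Hence $1\leq\det(M_1/M_1')\det(M_2/M_2')\leq(a_1a_2)^d$, so $d=0$.
\end{proof}

\subsection{The general setting}\label{subsect:setting}
Let a finite group $G$ act transitively on a set $\Omega$ of size $n\geq 2$, and let it act on $\R^\Omega$ by $(gx)_K=x_{g^{-1}K}$. Let $R\leq\R^\Omega$ be a $G$-invariant subspace of dimension $m\geq 1$ which is spanned by integer vectors. Put
\[
E=R^\perp,\qquad \Delta=\det(R\cap\Z^\Omega)=\det(E\cap\Z^\Omega),\qquad \ell=\ln n.
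\]
The all-one vector is denoted by $\one$ and the characteristic vector of $X\subseteq\Omega$ by $\chi_X$. We regard $\R^X$ and $\Z^X$ as subsets of $\R^\Omega$, and write $x_X$ for the restriction of $x$ to $X$.

\begin{defn}
Two vectors $x,x'\in\R^\Omega$ are \emph{equivalent}, written $x\sim x'$, if $x-x'\in E$. A vector is \emph{admissible} if it is equivalent to an integer vector.
\end{defn}

For subspace designs, this will extend the $t$-equivalence of \cite{BKKL} from sets to real vectors. Throughout Sections~\ref{sect:measure} to~\ref{sect:partition}, $h$ is a real number with the following properties.
\begin{enumerate}[(H1)]
\item $h\geq m+\log_2\Delta$.
\item Every nonzero $G$-invariant subspace of $E$ has dimension at least $2h$.
\item $n\geq 2\cdot 10^{10}\,h\ell^6$.
\end{enumerate}
In particular, $h\geq 1$ and $\ell\geq 20$. We set
\[
\theta=10^6\,h\ell^4/n.
\]

For $X\subseteq\Omega$, let $R_X=\{y_X\mid y\in R\}$. Its orthogonal complement in $\R^X$ is $E\cap\R^X$. Let $L_X$ be the orthogonal projection of $\Z^X$ to this complement, which is the dual lattice of $E\cap\Z^X$. The group $\Z^X+R_X$ is the disjoint union of the affine spaces $u+R_X$ with $u\in L_X$.

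Finally, we regard the torus $\T=R/(R\cap\Z^\Omega)$ as a subgroup of $(\R/\Z)^\Omega$. With $\|\cdot\|$ denoting the distance to the nearest integer, put
\[
\En_X(y)=\sum_{K\in X}\|y_K\|^2\qquad\text{and}\qquad\En(y)=\En_\Omega(y)\qquad(y\in\T).
\]
Let $D$ be the set $\{y\in R\mid |y|_\infty\leq 1/100\}$. We use the same letter for its image in $\T$.

\section{A measure on the torus}\label{sect:measure}

\subsection{A small set of coordinates}
Our first goal is a small set $S\subseteq\Omega$ such that $L_S$ has no dense sublattice. It is built in two steps.

\begin{lem}\label{lem:S0}
There is a set $S_0\subseteq\Omega$ with $\#S_0\leq h$ and the following property. For every $K\notin S_0$, there is a $2$-fine lattice $F_K\subseteq E\cap\Z^{S_0\cup\{K\}}$ containing a vector $z^K$ whose $K$-coordinate is $1$.
\end{lem}

\begin{proof}
For $S\subseteq\Omega$, define
\[
f(S)=\#S+\min\{\log_2\det M-\rk M\mid M\text{ a sublattice of }E\cap\Z^S\}.
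\]
Then $f(\emptyset)=0$, and $f(\Omega)\leq n+\log_2\Delta-(n-m)\leq h$.

Let $K\notin S$ and let $M$ attain the minimum for $S\cup\{K\}$. The $K$-coordinates of $M$ form a group $b\Z$ with $b\geq 0$. If $b=0$, then $M\subseteq\Z^S$, so $f(S\cup\{K\})\geq f(S)+1$. If $b\geq 1$, then $M'=M\cap\Z^S$ has rank $\rk M-1$ and $\det M\geq b\det M'$, so $f(S\cup\{K\})\geq f(S)+\log_2 b$. Thus $f$ is increasing, and it grows by at least $1$ unless $b=1$.

Let $S_0$ be maximal subject to $f(S_0)\geq\#S_0$. Then $\#S_0\leq f(\Omega)\leq h$. For $S=S_0$ and $K\notin S_0$, maximality forces $b=1$. By Lemma~\ref{lem:fine}(a), we may take $F_K=M$.
\end{proof}

Let
\[
Y=\{y\in\R^\Omega\mid\langle y,z^K\rangle=0\text{ for all }K\notin S_0\}.
\]
Then $R\leq Y$ and $\dim Y=\#S_0\leq h$. Every vector in $\R^{S_0}$ has a unique extension to an element of $Y$, and the extension of an integer vector is an integer vector.

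The next proof uses sampling by leverage scores, as in \cite{SS}.

\begin{lem}\label{lem:S}
There is a set $S\supseteq S_0$ with $\#S\leq 70h\ell$ such that all $y\in Y$ satisfy
\[
|y|_\infty\leq|y_S|\qquad\text{and}\qquad |y|^2\leq\frac nh\,|y_S|^2.
\]
\end{lem}

\begin{proof}
Let $b_K$ be the orthogonal projection of the $K$-th unit vector to $Y$. Then $y_K=\langle y,b_K\rangle$ for $y\in Y$, the sum $\sum_Kb_Kb_K^\top$ is the identity on $Y$, and $\sum_K|b_K|^2\leq h$. Choose a random set $S'$ by including each $K$ independently with probability
\[
p_K=\min\bigl\{1,\,16\ell(|b_K|^2+h/n)\bigr\}\geq 2h/n.
\]
The matrix Chernoff bound \cite[Thm.~1.1]{Tropp} states the following. If independent positive semidefinite $d\times d$ matrices have norm at most $\rho$ and their expectations sum to the identity, then their sum has an eigenvalue below $1/2$ with probability at most $de^{-1/(8\rho)}$.

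We apply this to $\sum_{K\in S'}p_K^{-1}b_Kb_K^\top$ with $\rho=1/(16\ell)$, after splitting the terms with $p_K=1$ into small deterministic pieces. The failure probability is at most $1/n$, and the expected size of $S'$ is at most $32h\ell$. So some $S'$ satisfies $\#S'\leq 64h\ell$ and
\[
\tfrac12|y|^2\leq\sum_{K\in S'}y_K^2/p_K\leq\frac{n}{2h}|y_{S'}|^2\qquad(y\in Y).
\]

Start with $S=S_0\cup S'$, and consider the operator $A_S=\sum_{K\in S}b_Kb_K^\top$ on $Y$. Its determinant lies between $n^{-h}$ and $1$, also after enlarging $S$. If $|y_K|>|y_S|$ for some $y\in Y$, then $K\notin S$ and $\langle b_K,A_S^{-1}b_K\rangle>1$, so adding $K$ to $S$ more than doubles $\det A_S$. After at most $h\log_2n$ such additions, both inequalities hold.
\end{proof}

We fix this set $S$ for the rest of the section. The following lemma is the only place where (H2) is used.

\begin{lem}\label{lem:nodense}
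Let $\eps=1/(5\sqrt\ell)$. Every sublattice $M$ of $L_S$ satisfies $\det M\geq\eps^{\rk M}$.
\end{lem}

\begin{proof}
Otherwise, Lemma~\ref{lem:fine}(a) gives an $\eps$-fine sublattice $M\subseteq L_S$ of rank $d\geq 1$. We will extend $M$ to all coordinates and combine random translates of the extension into a nonsingular integer matrix whose determinant is too small.

\emph{Step 1: Extension.} For $K\in S\setminus S_0$, the lattice $F_K$ lies in $E\cap\Z^S$, so it has integer inner products with $M$. By Lemma~\ref{lem:fine}(b), $M\perp z^K$. Hence each $u\in\spn M$ is the restriction to $S$ of a unique $\tilde u\in Y$, which depends linearly on $u$. In particular, $d\leq h$.

If $u\in M$, write $u=z+y_S$ with $z\in\Z^S$ and $y\in R$. Then $\tilde u-y\in Y$ is integral on $S_0$, hence integral. Thus
\begin{equation}\label{eq:lift}
\tilde u\in\Z^\Omega+R\qquad(u\in M).
\end{equation}
Since $\spn M\perp R_S$, we have $\tilde u\in R$ only for $u=0$. So the orthogonal projection $W$ of $\{\tilde u\mid u\in\spn M\}$ to $E$ has dimension $d$.

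Define $a_K\in\spn M$ by $\tilde u_K=\langle a_K,u\rangle$. Lemma~\ref{lem:S} gives
\begin{equation}\label{eq:aK}
|a_K|\leq 1\qquad\text{and}\qquad\sum_{K\in\Omega}|a_K|^2\leq dn/h.
\end{equation}

\emph{Step 2: Random translates.} Let $r=\lceil 8h/d\rceil\leq 9h/d$, and let $g_1,\ldots,g_r\in G$ be independent and uniformly distributed. Put $W_i=g_1W+\cdots+g_iW$ and $d_i=\dim W_i-\dim W_{i-1}$, where $W_0=\{0\}$.

Write $P_U$ for the orthogonal projection to a subspace $U$. The average of $P_{gW}$ over $g\in G$ is a positive semidefinite operator on $E$ of trace $d$ which commutes with $G$. By (H2), its eigenspaces have dimension at least $2h$, so its norm is at most $d/(2h)$. We have $\dim(W_{i-1}\cap g_iW)\leq\tr(P_{W_{i-1}}P_{g_iW})$. Therefore, given $g_1,\ldots,g_{i-1}$ with $\dim W_{i-1}<h$, the expectation of $d_i$ is at least $d/2$.

The sum of the $d_i$ over all $i$ with $\dim W_{i-1}<h$ is always less than $h+d\leq 2h$. Its expectation is at least $(rd/2)\Pr(\dim W_r<h)$. Hence $\Pr(\dim W_r<h)<1/2$.

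For fixed $K$, the variables $|a_{g_i^{-1}K}|^2$ are independent and lie in $[0,1]$. By \eqref{eq:aK} and transitivity, their sum has expectation at most $9$. So the exponential of the sum has expectation at most $e^{9(e-1)}<e^{16}$, and the sum exceeds $2\ell$ with probability at most $e^{16}/n^2$. Since $e^{16}/n<1/2$, we can fix $g_1,\ldots,g_r$ such that
\begin{equation}\label{eq:translates}
d':=\dim W_r\geq h\qquad\text{and}\qquad\sum_{i=1}^r|a_{g_i^{-1}K}|^2\leq 2\ell\quad\text{for all }K.
\end{equation}

\emph{Step 3: The determinant.} By \eqref{eq:lift}, the space $R+W_{i-1}$ is spanned by integer vectors, and the image of $M$ under $u\mapsto g_i\tilde u$ is discrete modulo this space. So
\[
M_i=\{u\in M\mid g_i\tilde u\in R+W_{i-1}\}
\]
is a primitive sublattice, and $M/M_i$ has rank $d_i$.

Form a matrix $A$ as follows. Its first $m$ rows are a basis of $R\cap\Z^\Omega$. They are followed, for $i=1,\ldots,r$, by the group of rows $g_i\tilde u$, where $u$ runs through a basis of $M/M_i$. The rows up to the end of the $i$-th group form a basis of $R+W_i$. An element of $M/M_i$ differs from an element of $M$ by a vector in $\spn M_i$, so the rows of the $i$-th group lie in $\Z^\Omega+R+W_{i-1}$. Hence, by adding to each row a real combination of earlier rows, we can turn $A$ into an integer matrix of full row rank. So some maximal minor of $A$ has absolute value at least $1$.

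Now replace each of the $r+1$ lattice bases by an orthonormal basis of the same span, and multiply the first $m$ rows by $\sqrt{2\ell}$. By \eqref{eq:translates}, every column of the new matrix has squared length at most $4\ell$. Hadamard's inequality, the fineness of $M$ and (H1) give
\begin{align*}
1&\leq\Delta\prod_{i=1}^r\det(M/M_i)\cdot(2\ell)^{-m/2}(4\ell)^{(m+d')/2}\\
&\leq\Delta\,2^{m/2}\,(2\eps\sqrt\ell)^{d'}\leq 2^h(2/5)^{d'}<1,
\end{align*}
a contradiction.
\end{proof}

\subsection{The measure}
The shift of a Gaussian measure in the next proof is the device from the proof of the dual Sudakov inequality in \cite[Sect.~3.3]{LT}.

\begin{thm}\label{thm:measure}
There is a probability measure $\mu$ on $\T$ such that
\[
\mu(y+D)\geq 0.6\,e^{-\theta\En(y)}\qquad\text{for all }y\in\T.
\]
Moreover, $\En(y)>1/(3\theta)$ for all $y\notin D+D$.
\end{thm}

\begin{proof}
Let $\tau=12\ell/\eps=60\ell^{3/2}$. Since $10(\ell+2)\leq 12\ell$, Lemma~\ref{lem:nodense} and Theorem~\ref{thm:rm}, applied to $\eps^{-1}L_S$, give
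\[
\sum_{u\in L_S}e^{-\pi\tau^2|u|^2}\leq 3/2.
\]
Let $\gamma$ be the probability measure on $\Z^S+R_S$ whose density is proportional to $e^{-\pi\tau^2|x|^2}$, with respect to Lebesgue measure on the affine spaces $u+R_S$. Then $\gamma(R_S)\geq 2/3$.

By Lemma~\ref{lem:S}, the restriction $R\to R_S$ is bijective, and each $y_K$ is a linear function of $y_S$ of norm at most $1$. Conditioned on $R_S$, the variable $y_K$ is therefore a centered Gaussian of variance at most $1/(2\pi\tau^2)$. It exceeds $1/100$ in absolute value with probability at most $2e^{-\pi\tau^2/10^4}\leq n^{-2}$. So $D_S=\{y_S\mid y\in D\}$ satisfies $\gamma(D_S)\geq 0.6$. As $D_S=-D_S$ and $\cosh\geq 1$, we obtain
\[
\gamma(x+D_S)\geq e^{-\pi\tau^2|x|^2}\gamma(D_S)\geq 0.6\,e^{-\pi\tau^2|x|^2}\qquad(x\in\Z^S+R_S).
\]

A vector of $R$ which is integral on $S$ is integral. Hence $z+y_S\mapsto y$, for $z\in\Z^S$ and $y\in R$, defines a homomorphism $\Z^S+R_S\to\T$. Let $\mu_S$ be the image of $\gamma$. Every $y\in\T$ has a preimage $x$ with $|x|^2=\En_S(y)$, so
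\[
\mu_S(y+D)\geq 0.6\,e^{-\pi\tau^2\En_S(y)}.
\]
Let $\mu$ be the average of the images of $\mu_S$ under $G$. The set $D$ is $G$-invariant, and the average of $\En_S(gy)$ over $G$ is $(\#S/n)\En(y)$. Since $\pi\tau^2\#S/n\leq\theta$, Jensen's inequality gives the first claim.

If $\theta\En(y)\leq 1/3$, then $\mu(y+D)+\mu(D)\geq 0.6(e^{-1/3}+1)>1$. So $y+D$ meets $D$, and $y\in D+D$.
\end{proof}

\section{Robust sets}\label{sect:robust}

\subsection{Existence}
Fix a number $p$ such that $1/p$ is an integer and
\[
2160\,\theta\ell\leq p\leq 4320\,\theta\ell.
\]
This is possible since $2160\,\theta\ell<1$ by (H3).

\begin{defn}
A set $X\subseteq\Omega$ is \emph{robust} if $\En_X(y)\geq 30\theta\,\En(y)$ for all $y\in\T$. It is \emph{balanced} if $\chi_X\sim p\one+w$ for some $w$ with $|w|_\infty\leq\theta/\ell$.
\end{defn}

\begin{rem}
Supersets of robust sets are robust. Robustness is a one-sided version of the sparsification of codes and abelian Cayley graphs \cite{KPS,BKMT}. The next proof follows the pattern of Karger's sampling argument for cuts \cite{Karger}, with Theorem~\ref{thm:measure} in the role of the bound on the number of small cuts.
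\end{rem}

\begin{lem}\label{lem:many}
There are at least $1/(2p)$ pairwise disjoint sets which are both robust and balanced.
\end{lem}

\begin{proof}
Distribute the elements of $\Omega$ independently and uniformly over $1/p$ classes. It suffices to show that a fixed class $X$ is robust and balanced with probability at least $1/2$.

\emph{Balance.} Take $w=P_R(\chi_X-p\one)$. By transitivity, all diagonal entries of the projection $P_R$ equal $m/n$. So its entries have absolute value at most $m/n$, and each row has squared length $m/n$. Bernstein's inequality gives
\[
\Pr(|w_K|>\theta/\ell)\leq 2\exp\Bigl(-\frac{(\theta/\ell)^2}{2pm/n+2\theta m/(3\ell n)}\Bigr)\leq 2n^{-100}.
\]
Thus $X$ is balanced with probability at least $0.9$.

\emph{Robustness.} For $w\in\T$, let $U(w)=\{K\mid\|w_K\|\geq 1/5\}$. Call $w$ \emph{missed} if $\#U(w)\geq 1/(3\theta\ell)$ and $\#(X\cap U(w))\leq p\,\#U(w)/2$. By the Chernoff bound, this has probability at most $e^{-p\#U(w)/8}$. Hence
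\[
\Phi=\int_{\{w\text{ missed}\}}e^{p\#U(w)/16}\,d\mu(w)
\]
has expectation at most $e^{-p/(48\theta\ell)}\leq e^{-45}$, and $\Phi<0.6$ with probability at least $0.9$. We show that $X$ is robust in this case.

Let $0\neq y\in\T$. For each $K$ with $y_K\neq 0$, let $i_K\geq 0$ be minimal with $\|2^{i_K}y_K\|\geq 1/4$. Then $1/4\leq 2^{i_K}\|y_K\|\leq 1/2$. Let $i_0$ be the least of the $i_K$. The coordinates with $i_K\geq i_0+2+\log_4n$ contribute at most $4^{-i_0}/64\leq\En(y)/4$ to $\En(y)$. On the other coordinates, $i_K$ takes at most $3+\log_4n\leq\ell$ values. So for some $i$, the coordinates with $i_K=i$ contribute at least $3\En(y)/(4\ell)$, and each of them contributes at most $4^{-i}/4$.

Put $y'=2^iy$ and $s=\#\{K\mid\|y'_K\|\geq 1/4\}$. We have shown that
\[
s\geq 4^i\En(y)/\ell\geq\En(y')/\ell.
\]
As $s>0$, we have $y'\notin D+D$, so $s>1/(3\theta\ell)$ by Theorem~\ref{thm:measure}. Every $w\in y'+D$ satisfies $\#U(w)\geq s$. If all these $w$ were missed, then $\Phi\geq 0.6\,e^{ps/16-\theta\ell s}\geq 0.6$. So $\#(X\cap U(w))>ps/2$ for some $w\in y'+D$. Since $\|y'_K\|\geq 1/6$ on $U(w)$,
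\[
\En_X(y)\geq 4^{-i}\En_X(y')\geq 4^{-i}\frac{ps}{72}\geq\frac{p}{72\ell}\En(y)\geq 30\theta\,\En(y).\qedhere
\]
\end{proof}

\subsection{Halving a robust set}
Let $X$ be robust. Then $\En_X(y)=0$ only for $y=0$, so restriction to $X$ is an isomorphism from $\T$ to $(\Z^X+R_X)/\Z^X$. Up to a null set, it identifies $\T$ with the disjoint union of the convex \emph{cells}
\[
C_u=(u+R_X)\cap(-\tfrac12,\tfrac12)^X\qquad(u\in L_X).
\]
Haar measure corresponds to a constant multiple of Lebesgue measure on the cells. For a point $x$ in a cell, let $y(x)$ be the corresponding element of $\T$.

\begin{lem}\label{lem:cells}
Let $X$ be robust, $0\neq u\in L_X$ and $x\in C_u$. Then $|x|^2\geq 10$ and $\mu(y(x)+D)\geq 0.6\,e^{-|x|^2/30}$.
\end{lem}

\begin{proof}
The elements of $D+D$ correspond to points of $C_0$, so $y(x)\notin D+D$. Now use $|x|^2=\En_X(y(x))\geq 30\theta\,\En(y(x))$ and Theorem~\ref{thm:measure}.
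\end{proof}

\begin{lem}[Basic Lemma]\label{lem:basic}
Let $X$ be robust and $\frac12\chi_X$ admissible. Then there is a subset $B\subseteq X$ with $\chi_B\sim\frac12\chi_X$.
\end{lem}

\begin{proof}
Let $z\in\Z^\Omega$ with $z\sim\frac12\chi_X$. The character $y\mapsto e^{2\pi i\langle\chi_B-z,y\rangle}$ of $\T$ is trivial if and only if $\chi_B\sim z$. So the number of suitable sets $B$ is
\[
\int_\T\sum_{B\subseteq X}e^{2\pi i\langle\chi_B-z,y\rangle}\,dy=2^{\#X}\int_\T\prod_{K\in X}\cos(\pi y_K)\,dy,
\]
where the product is evaluated at any representative $y\in R$.

Let $F(x)=\prod_{K\in X}\cos(\pi x_K)$ on the open cube $(-\frac12,\frac12)^X$ and $F(x)=0$ elsewhere, and put $I_u=\int_{C_u}F$. The integrand on the right equals $F$ on $C_0$, and it has absolute value $F$ on every other cell. It therefore suffices to prove $\sum_{u\neq 0}I_u<I_0$.

Let $C_u$ be a nonempty cell with $u\neq 0$, and let $\rho_u=\inf_{x\in C_u}|x|$. The function $-\ln\cos(\pi s)$ is even, and its second derivative is at least $\pi^2$. For $x,x'\in C_u$ we have $(x-x')/2\in C_0$ and $(x+x')/2\in C_u$. Hence
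\[
F\Bigl(\frac{x-x'}2\Bigr)\geq e^{\pi^2|x+x'|^2/8}\sqrt{F(x)F(x')}\geq e^{\pi^2\rho_u^2/2}\sqrt{F(x)F(x')}.
\]
The Prékopa--Leindler inequality \cite{Gardner} states that nonnegative integrable functions with $f(\frac{a+b}2)\geq\sqrt{f_1(a)f_2(b)}$ for all $a,b$ satisfy $\int f\geq(\int f_1\int f_2)^{1/2}$. Applied on $R_X$ with $f_1(a)=F(u+a)$ and $f_2(b)=F(u-b)$, it gives $I_0\geq e^{\pi^2\rho_u^2/2}I_u$.

Since $\pi^2/2>4.8$, we can choose $x^u\in C_u$ with $I_u\leq e^{-4.8|x^u|^2}I_0$. By Lemma~\ref{lem:cells},
\begin{equation}\label{eq:cellsum}
\sum_{u\neq 0}\frac{I_u}{I_0}\leq\frac53\int_\T\ \sum_{u\neq 0:\ w\in y(x^u)+D}e^{-4.7|x^u|^2}\,d\mu(w).
\end{equation}

Fix $w\in\T$. Let $\bar w\in[-\frac12,\frac12]^X$ represent $w_X$, and let $b$ be the number of $K\in X$ with $|\bar w_K|\geq 0.49$. If $u$ occurs in the inner sum, then $x^u=\bar w+z'+y_X$ for some $z'\in\Z^X$ and $y\in D$, and $z'$ determines $u$. As $|\bar w_K+z'_K|<0.51$, the entry $z'_K$ has at most two possible values on these $b$ coordinates and vanishes on the others. So the inner sum has at most $2^b$ terms.

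For each of them, $|x^u|^2\geq 0.48^2\,b$, which implies $2^b\leq e^{3.1|x^u|^2}$. By Lemma~\ref{lem:cells}, each term is therefore at most $2^{-b}e^{-1.6|x^u|^2}\leq 2^{-b}e^{-16}$. So the right hand side of \eqref{eq:cellsum} is at most $\frac53e^{-16}<1$.
\end{proof}

Robust sets also allow small real and integer corrections.

\begin{lem}\label{lem:correct}
Let $X$ be robust.
\begin{enumerate}[(a)]
\item Every $w\in\R^\Omega$ is equivalent to some $x\in\R^X$ with $|x|_\infty\leq|w|_\infty/(30\theta)$.
\item Every admissible $x\in\R^X$ is equivalent to some $z\in\Z^X$ with $|x-z|_\infty\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $a$, the integral $\int_0^\infty\|sa\|^2s^{-2}\,ds$ is a fixed positive multiple of $|a|$. Let $y\in R$. Applying robustness to $sy$ and integrating, we get $|y_X|_1\geq 30\theta|y|_1$. So $y_X\mapsto\langle w,y\rangle$ is a linear form on $R_X$ whose norm with respect to $|\cdot|_1$ is at most $|w|_\infty/(30\theta)$. Its Hahn--Banach extension to $\R^X$ gives (a).

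The characters $y\mapsto e^{2\pi iy_K}$ with $K\in X$ separate the points of $\T$. Hence they generate its character group $\Z^\Omega/(E\cap\Z^\Omega)$, and every integer vector is equivalent to one in $\Z^X$. So in (b), we have $x\sim z'$ for some $z'\in\Z^X$, and $x-z'$ lies in the span of $E\cap\Z^X$. A nonzero vector $u$ of the dual lattice $L_X$ has $|u|\geq 1/2$, since otherwise $u\in C_u$, contrary to Lemma~\ref{lem:cells}. Theorem~\ref{thm:transference} now gives (b).
\end{proof}

\section{Partitions with prescribed densities}\label{sect:partition}

We now combine the tools of Section~\ref{sect:robust}. The parts are split off one after another, and each part has its own reserve of robust sets.

\begin{thm}\label{thm:partition}
In the setting of Section~\ref{subsect:setting}, assume {\rm(H1)} and {\rm(H2)}. Let $\alpha_1,\ldots,\alpha_N$ be real numbers with sum $1$ such that for all $i$, the vector $\alpha_i\one$ is admissible and
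\[
\alpha_in\geq 2\cdot 10^{10}\,h\ell^6.
\]
Then there is a partition $\{B_1,\ldots,B_N\}$ of $\Omega$ with $\chi_{B_i}\sim\alpha_i\one$ for all $i$.
\end{thm}

\begin{proof}
The assumptions imply (H3). Let $\alpha_1\leq\cdots\leq\alpha_N$ and $j=\lceil\log_2(8n)\rceil$. Then $j+1\leq 2\ell$ and
\[
\alpha_1\geq 2\cdot 10^4\,\theta\ell^2\geq 2(j+1)p.
\]
In particular, $N(j+1)\leq 1/(2p)$. By Lemma~\ref{lem:many}, we can reserve $j+1$ robust and balanced sets for each index $i$, all of them pairwise disjoint.

Suppose that $B_1,\ldots,B_{i-1}$ have been chosen and that the complement $Z$ of their union contains all sets reserved for $i,\ldots,N$. Then $\chi_Z\sim\sigma\one$ with $\sigma=\alpha_i+\cdots+\alpha_N$. If $i=N$, take $B_N=Z$. Otherwise, let $N'=N-i+1\geq 2$. Let $J$ arise from $Z$ by deleting the $c=N'(j+1)$ sets reserved for $i,\ldots,N$, and let $X_0,\ldots,X_j$ be the sets reserved for $i$. It suffices to find a suitable set $B_i\subseteq J\cup X_0\cup\cdots\cup X_j$.

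\emph{Step 1: A fractional solution.} We have $cp\leq N'\alpha_i/2\leq\sigma/2$. Since the reserved sets are balanced, $\chi_J\sim(\sigma-cp)\one+w$ with $|w|_\infty\leq c\theta/\ell$. Put
\[
\beta=\frac12+\sum_{r=1}^j2^{-r}<\frac32\qquad\text{and}\qquad a=\frac{\alpha_i-\beta p}{\sigma-cp}.
\]
Then $0\leq a\leq 2\alpha_i/\sigma\leq 2/N'\leq 1$. Round $a$ down to a multiple $a'$ of $2^{-j}$, and let
\[
x'=a'\chi_J+\frac12\chi_{X_0}+\sum_{r=1}^j2^{-r}\chi_{X_r}.
\]
Then $x'\sim\alpha_i\one+w'$, where
\[
|w'|_\infty\leq(ac+\beta)\theta/\ell+2^{-j}\leq 5\theta+2^{-j}\leq 6\theta.
\]
By Lemma~\ref{lem:correct}(a), there is $x''\in\R^{X_0}$ with $|x''|_\infty\leq 1/5$ and $x'+x''\sim\alpha_i\one$. The vector $2^jx''$ is admissible, since $\alpha_i\one$ is admissible and $2^jx'$ is integral. By Lemma~\ref{lem:correct}(b), we may assume that $2^jx''$ is integral, at the cost of changing its entries by at most $n$. Then $|x''|_\infty\leq 1/5+1/8<1/2$.

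The vector $x=x'+x''$ is equivalent to $\alpha_i\one$, and its support lies in $J\cup X_0\cup\cdots\cup X_j$. Its entries are multiples of $2^{-j}$ in $[0,1]$, and it equals $2^{-r}$ on $X_r$ for $r=1,\ldots,j$.

\emph{Step 2: Rounding.} We remove the binary digits of $x$ for $r=j,j-1,\ldots,1$ in turn. Suppose that $2^rx$ is integral and that $x$ is still unchanged on $X_1,\ldots,X_r$. Let $O$ be the set of coordinates where $2^rx$ is odd. It contains $X_r$, so it is robust, and it is disjoint from $X_1,\ldots,X_{r-1}$.

The vector $\frac12\chi_O$ differs from $2^{r-1}x\sim 2^{r-1}\alpha_i\one$ by an integer vector, so it is admissible. The Basic Lemma~\ref{lem:basic} gives $B\subseteq O$ with $\chi_B\sim\frac12\chi_O$. Replace $x$ by the equivalent vector $x+2^{-r}(2\chi_B-\chi_O)$. Its entries are multiples of $2^{-(r-1)}$ in $[0,1]$, and its support has not grown.

After the step $r=1$, the vector $x$ is the characteristic vector of the required set $B_i$.
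\end{proof}

\section{Large sets and halvings}\label{sect:largesets}

\begin{thm}\label{thm:main}
Let $1\leq t<k\leq v/2$ and $n=\gauss{v}{k}$, and assume $q^{v-2t-1}\geq 4\ln n$. Let $\lambda_1,\ldots,\lambda_N$ be integers with sum $\gauss{v-t}{k-t}$ such that for all $i$, the parameters $t$-$(v,k,\lambda_i)_q$ are admissible and
\[
\lambda_i\geq 2\cdot 10^{10}\gauss{k}{t}(\ln n)^7.
\]
Then $\gauss{V}{k}$ can be partitioned into $N$ designs with the parameters $t$-$(v,k,\lambda_i)_q$, $i=1,\ldots,N$.
\end{thm}

\begin{proof}
Let $\Omega=\gauss{V}{k}$ and $G=\GL(V)$. In the notation of Theorem~\ref{thm:modules}, let $R=H_0\oplus\cdots\oplus H_t$, so that $m=\gauss{v}{t}$. Put $\alpha_i=\lambda_i/\gauss{v-t}{k-t}$. A set $B\subseteq\Omega$ is a $t$-$(v,k,\lambda_i)_q$ design if and only if $\chi_B\sim\alpha_i\one$. By Theorem~\ref{thm:rcs}, the vector $\alpha_i\one$ is admissible.

We check the other assumptions of Theorem~\ref{thm:partition} for $h=m\ell$. Note that $n\geq\lambda_1\geq 2\cdot 10^{10}$. The space $R$ has a basis of $0/1$-vectors, so $\Delta\leq n^{m/2}$ by Hadamard's inequality. This gives (H1).

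For $1\leq i\leq k$,
\begin{equation}\label{eq:ratio}
\gauss{v}{i}\Big/\gauss{v}{i-1}=\frac{q^{v-i+1}-1}{q^i-1}\geq q^{v-2i+1}\geq 2.
\end{equation}
A nonzero $G$-invariant subspace of $E$ contains some $H_i$ with $i>t$, and
\[
\dim H_i\geq\frac12\gauss{v}{i}\geq\frac12\gauss{v}{t+1}\geq\frac12q^{v-2t-1}m\geq 2h.
\]
This gives (H2). Finally, $\alpha_in=\lambda_im/\gauss{k}{t}\geq 2\cdot 10^{10}\,h\ell^6$.
\end{proof}

\begin{rem}
For fixed $q$, $t$ and $k$, the lower bound on the $\lambda_i$ is $O(v^7)$, whereas $\gauss{v-t}{k-t}$ grows exponentially in $v$. So there is a constant $c'=c'(q,t,k)$ such that for large $v$, every admissible large set of index at least $c'v^7$ exists. The case $N=2$ gives a design without repeated blocks for every admissible $\lambda$ between $c'v^7$ and $\gauss{v-t}{k-t}-c'v^7$.
\end{rem}

\begin{cor}\label{cor:explicit}
Let $N\geq 2$. An admissible parameter set $\LS_q[N](t,k,v)$ is realizable if
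\[
q^{v-2t-1}\geq 2\cdot 10^{10}\,N\Bigl(\ln\gauss{v}{k}\Bigr)^7.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:admissible} and duality, we may assume $t<k\leq v/2$. The index $\lambda=\gauss{v-t}{k-t}/N$ is admissible. By \eqref{eq:ratio},
\[
\lambda\Big/\gauss{k}{t}=\frac1N\gauss{v}{k}\Big/\gauss{v}{t}\geq\frac{q^{v-2t-1}}{N}.
\]
So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:finite}
There is an absolute constant $c$ such that for $N\geq 2$, every admissible parameter set $\LS_q[N](t,k,v)$ with $q^{v-2t-1}\geq cN^2t^{28}$ is realizable. In particular, for fixed $t$ and $N\geq 2$, there are only finitely many triples $(q,k,v)$ for which $\LS_q[N](t,k,v)$ is admissible but not realizable.
\end{cor}

\begin{proof}
Let $w=v-2t-1$ and $Q=q^w$. By Lemma~\ref{lem:admissible}, $w\geq 1$. Hence $v\leq 4tw$ and
\[
\ln\gauss{v}{k}\leq v^2\ln q\leq 24\,t^2(\ln Q)^2.
\]
If $c$ is large enough, then $\sqrt Q\geq 2\cdot 10^{10}\cdot 24^7(\ln Q)^{14}$ and $\sqrt Q\geq Nt^{14}$. So Corollary~\ref{cor:explicit} applies. Since $w\geq 1$, an upper bound on $Q$ leaves only finitely many $q$ and $v$.
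\end{proof}

For halvings, the remaining range is empty for most values of $t$.

\begin{cor}\label{cor:halving}
\begin{enumerate}[(a)]
\item There is a set $\mathcal X$ of positive integers with $\#(\mathcal X\cap[1,x])=O((\log x)^2)$ such that for $t\notin\mathcal X$ and all $q$, $k$ and $v$, a halving $\LS_q[2](t,k,v)$ exists if and only if its parameters are admissible.
\item If $v\geq 80$ or $q\geq 10^{31}$, then a halving $\LS_q[2](2,k,v)$ exists if and only if its parameters are admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Nonzero Gaussian binomial coefficients are congruent to $1$ modulo $q$, so admissibility forces $q$ to be odd. Then they have the same parity as the ordinary binomial coefficients.

(a) By Lemma~\ref{lem:admissible}, the $t+1$ consecutive numbers $\binom{v-t}{k-i}$, $i=0,\ldots,t$, are positive and even. Let $2^a\leq v-t<2^{a+1}$. By Lucas' theorem, $\binom{v-t}{b}$ is odd for $b\in\{0,2^a,v-t\}$. Hence $t+1\leq 2^a-1$. So if $P(t)$ denotes the least power of $2$ which is at least $t+2$, then $v-t\geq P(t)$ and
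\[
q^{v-2t-1}\geq 3^{P(t)-t-1}.
\]
By Corollary~\ref{cor:finite}, we may take $\mathcal X=\{t\mid 3^{P(t)-t-1}<4ct^{28}\}$. Each $t\in\mathcal X$ lies at most $O(\log(2t))$ below a power of $2$, which gives the bound on the size of $\mathcal X$.

(b) We have $v\geq 6$, $q\geq 3$ and $\gauss{v}{k}<4q^{k(v-k)}$, so $\ln\gauss{v}{k}\leq 0.3\,v^2\ln q$. By Corollary~\ref{cor:explicit}, it suffices that
\[
q^{v-5}\geq 4\cdot 10^{10}\,(0.3\,v^2\ln q)^7.
\]
For $(v,q)=(6,10^{31})$ the right hand side is below $7\cdot 10^{30}$. For $(v,q)=(80,3)$ it is below $10^{34}<3^{75}$. In both ranges, the quotient of the left hand side by the right hand side increases with $v$ and with $q$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}
The following questions are left open by our results.
\begin{enumerate}[(i)]
\item Does the $q$-analog of the halving conjecture hold without exception? By Corollary~\ref{cor:finite}, a counterexample would have $v\leq 2t+O(\log(2t))$, and $q$ would be bounded by a polynomial in $t$. The tightest cases are $\LS_3[2](t,t+1,2t+2)$ with $t+2$ a power of $2$, where there are only about three times as many blocks as equations.

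\item For $t=2$, the finite range $v<80$, $q<10^{31}$ remains. It contains the halvings $\LS_q[2](2,3,6)$ for odd $q$ with $7\leq q<10^{31}$. We have not optimized the constants, but closing this range will presumably need an explicit construction.

\item Theorem~\ref{thm:main} does not reach large sets of very small index, such as parallelisms, large sets of $q$-Steiner systems, or the parameters $\LS_q[q^2+1](2,3,6)$ proposed in \cite{BKKL}. For fixed $q$, $t$ and $k$, can the bound $O(v^7)$ on the index be removed?

\item Our proof is not constructive. Can the large sets of Corollary~\ref{cor:finite} be found in time polynomial in $\gauss{v}{k}$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ajoodani} S.~Ajoodani-Namini, All block designs with $b=\binom vk/2$ exist, \emph{Discrete Math.} 179 (1998), 27--35.
\bibitem{Banaszczyk} W.~Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} 296 (1993), 625--635.
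\bibitem{BaoJi} J.~Bao and L.~Ji, Large sets of $t$-designs over finite fields exist for all $t$, \emph{Des. Codes Cryptogr.} 90 (2022).
\bibitem{BKMT} A.~Basu, P.~K.~Kothari, R.~Meka and S.~Tudose, Optimal sparsifiers for abelian Cayley graphs, arXiv:2607.08261.
\bibitem{Braun} M.~Braun, Some new designs over finite fields, \emph{Bayreuth. Math. Schr.} 74 (2005), 58--68.
\bibitem{BKKL} M.~Braun, M.~Kiermaier, A.~Kohnert and R.~Laue, Large sets of subspace designs, \emph{J. Combin. Theory Ser. A} 147 (2017), 155--185; arXiv:1411.7181.
\bibitem{BKOW} M.~Braun, A.~Kohnert, P.~R.~J.~\"Osterg{\aa}rd and A.~Wassermann, Large sets of $t$-designs over finite fields, \emph{J. Combin. Theory Ser. A} 124 (2014), 195--202.
\bibitem{Cameron} P.~J.~Cameron, Generalisation of Fisher's inequality to fields with more than one element, in: \emph{Combinatorics}, London Math. Soc. Lecture Note Ser. 13 (1974), 9--13.
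\bibitem{Delsarte} P.~Delsarte, Association schemes and $t$-designs in regular semilattices, \emph{J. Combin. Theory Ser. A} 20 (1976), 230--243.
\bibitem{Dunkl} C.~F.~Dunkl, An addition theorem for some $q$-Hahn polynomials, \emph{Monatsh. Math.} 85 (1978), 5--37.
\bibitem{FLV} A.~Fazeli, S.~Lovett and A.~Vardy, Nontrivial $t$-designs over finite fields exist for all $t$, \emph{J. Combin. Theory Ser. A} 127 (2014), 149--160.
\bibitem{Gardner} R.~J.~Gardner, The Brunn--Minkowski inequality, \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.
\bibitem{Grayson} D.~R.~Grayson, Reduction theory using semistability, \emph{Comment. Math. Helv.} 59 (1984), 600--634.
\bibitem{Hartman} A.~Hartman, Halving the complete design, \emph{Ann. Discrete Math.} 34 (1987), 207--224.
\bibitem{Karger} D.~R.~Karger, Random sampling in cut, flow, and network design problems, \emph{Math. Oper. Res.} 24 (1999), 383--413.
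\bibitem{KSS} P.~Keevash, A.~Sah and M.~Sawhney, The existence of subspace designs, arXiv:2212.00870.
\bibitem{KPS} S.~Khanna, A.~Putterman and M.~Sudan, Code sparsification and its applications, \emph{Proc. SODA 2024}.
\bibitem{KL} M.~Kiermaier and R.~Laue, Derived and residual subspace designs, \emph{Adv. Math. Commun.} 9 (2015), 105--115.
\bibitem{KLW} M.~Kiermaier, R.~Laue and A.~Wassermann, A new series of large sets of subspace designs over the binary field, \emph{Des. Codes Cryptogr.} 86 (2018); arXiv:1603.06976.
\bibitem{KLP} G.~Kuperberg, S.~Lovett and R.~Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.
\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.
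\bibitem{LRV} S.~Lovett, S.~Rao and A.~Vardy, Probabilistic existence of large sets of designs, \emph{J. Combin. Theory Ser. A} 176 (2020); arXiv:1704.07964.
\bibitem{RCS} D.~K.~Ray-Chaudhuri and N.~M.~Singhi, $q$-analogues of $t$-designs and their existence, \emph{Linear Algebra Appl.} 114/115 (1989), 57--68.
\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, A reverse Minkowski theorem, \emph{Ann. of Math.} 199 (2024), 1--49; arXiv:1611.05979.
\bibitem{SS} D.~A.~Spielman and N.~Srivastava, Graph sparsification by effective resistances, \emph{SIAM J. Comput.} 40 (2011), 1913--1926.
\bibitem{Thomas} S.~Thomas, Designs over finite fields, \emph{Geom. Dedicata} 24 (1987), 237--242.
\bibitem{Tropp} J.~A.~Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.
\end{thebibliography}

\end{document}
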